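\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{ex}[theorem]{Example}
\newcommand{\g}{\mathfrak g}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Bb}{\mathbb B}
\newcommand{\D}{\mathcal D}
\newcommand{\ch}{\operatorname{ch}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\ot}{\otimes}

\title[Perfect crystals at negative level]{Perfect crystals at negative level: root partitions and positive character formulas for subregular modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Crystals turn the characters of integrable highest weight modules into generating functions. For non-integrable irreducible modules, the general answer is the Kazhdan--Lusztig formula, an alternating sum divided by the Weyl denominator.

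We prove subtraction-free, non-specialised character formulas for infinite families of non-integrable irreducible modules attached to the subregular cell. They hold for every simply laced Kac--Moody algebra whose diagram is a star, including $D_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$, $E_8^{(1)}$, $E_{10}$ and $E_{11}$. The character counts pairs made of a Lakshmibai--Seshadri path and a partition whose parts are built from roots.

In the four affine types, the difference conditions on these partitions are $2-H$, where $H$ is the energy function of the adjoint perfect crystal. We obtain positive formulas for the vacuum modules of levels $-h/6-1\le k\le -1$, and for all irreducible highest weight modules of the simple affine vertex algebra of level $-h/6-1$.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

\subsection{Background}
Lepowsky and Wilson \cite{LW} showed that the Rogers--Ramanujan identities compute characters of $A_1^{(1)}$-modules. One side comes from an alternating character formula, and the other counts partitions with difference conditions. Perfect crystals \cite{KMN} are a systematic source of such conditions, as Primc observed in \cite{Pr}.

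Dousse and Konan \cite{DK} removed the need to specialise the character. Let $H$ be the energy function of a perfect crystal with a constant ground state path of weight $\Lambda$. They consider partitions whose parts $\pi_u$ have colours $c_u$ in the crystal, end on the ground, and satisfy
\begin{equation}\label{eq:DK}
\pi_u-\pi_{u+1}\ \ge\ H(c_{u+1}\ot c_u).
\end{equation}
They prove that the generating function is $e^{-\Lambda}\ch L(\Lambda)/(q;q)_\infty$, and they make this explicit for all level $1$ modules of $A_{n-1}^{(1)}$. Their aim is a character formula whose coefficients are visibly positive. Higher levels are treated in \cite{DHK,Han}. In all these works the module is integrable, as it is in Littelmann's path model \cite{Lit}.

Some of the most studied affine modules are not integrable. Let $\g$ be of type $D_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$, with Coxeter number $h$, and put
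$$k_0=-h/6-1,\qquad\text{so that }k_0=-2,\,-3,\,-4,\,-6\text{ respectively.}$$
For integers $k_0\le k\le-1$, the module $L(k\Lambda_0)$ is not even admissible. Arakawa and Moreau \cite{AM} showed that its associated variety is the closure of the minimal nilpotent orbit. For $k=k_0$, its character is the Schur index of a four-dimensional superconformal field theory \cite{Beem}, and it specialises to a quasimodular form \cite{AK}.

Kac and Wakimoto \cite{KW} conjectured a formula for these characters. Bezrukavnikov, Kac and Krylov \cite{BKK} proved it for the modules attached to the subregular Kazhdan--Lusztig cell, which include the vacuum modules above; see also \cite{KS}. The formula is a signed sum over the affine Weyl group, divided by the Weyl denominator. We know of no earlier combinatorial model for these characters. For $\mathfrak{sl}_2$, where the analogous level $-4/3$ is admissible, positive series are known \cite{CTW}.

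In this paper we give such a model. It uses the same perfect crystal as the level $1$ theory.

\subsection{Statement of results}
We begin with the simplest case. Let $\g$ be of one of the four affine types above, with vertex set $I$, finite root system $\bar\Phi$ and highest root $\theta$. Put $\bar\alpha_0=-\theta$ and $\bar\alpha_k=\alpha_k$ for $k\neq0$. The \emph{adjoint crystal} is the set $\Bb=\bar\Phi\sqcup\{y_k:k\in I\}$, with $\wt\beta=\beta$, $\wt y_k=0$, and arrows
$$\beta\xrightarrow{\ k\ }\beta-\bar\alpha_k\quad(\text{when both are roots}),\qquad \bar\alpha_k\xrightarrow{\ k\ }y_k\xrightarrow{\ k\ }-\bar\alpha_k .$$
It is perfect of level $1$ \cite{BFKL}. Its analogue in type $A$ is the crystal of \cite{DK}. Let $H$ be its energy function, with the conventions of \cite{DK} and $H(y_0\ot y_0)=0$. Write $m_c$ for the integer $m$ coloured by $c\in\Bb$, and $q=e^{-\delta}$.

\begin{theorem}\label{thm:vac}
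Let $\mathcal N$ be the set of partitions $\pi_1+\dots+\pi_n$ $(n\ge0)$ into positive integers with colours $c_1,\dots,c_n\in\Bb$, having no part $1_{y_0}$ and satisfying
\begin{equation}\label{eq:rev}
\pi_u-\pi_{u+1}\ \ge\ 2-H(c_{u+1}\ot c_u).
\end{equation}
Then
$$e^{-k_0\Lambda_0}\ch L(k_0\Lambda_0)=\sum_{\pi\in\mathcal N}q^{\pi_1+\dots+\pi_n}\,e^{-\wt c_1-\dots-\wt c_n}.$$
\end{theorem}

Thus replacing $H$ by $2-H$ in \eqref{eq:DK} takes us from level $1$ to level $-h/6-1$. Combined with the specialised characters computed in \cite{AK}, this gives identities of Rogers--Ramanujan type with a quasimodular form in place of the product. For $D_4^{(1)}$, where there are $29$ colours, the identity reads
$$\sum_{\pi\in\mathcal N}q^{\pi_1+\dots+\pi_n}=\frac1{(q;q)_\infty^{10}}\sum_{m\ge1}m\,\sigma_3(m)\,q^{m-1}=1+28q+329q^2+2632q^3+\cdots .$$

\medskip
We now turn to the general theorem. A \emph{star} is a tree $I$ consisting of a \emph{centre} $c$ and one or more paths, the \emph{arms}, each attached to $c$ by one end. The other end of an arm is its \emph{tip}. Let $d_j$ be the distance from $j$ to $c$. If $j$ is neither the centre nor a tip, let $j^+$ be the next vertex of its arm. Otherwise $j^+$ does not exist and is omitted from every formula.

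Let $\g$ be the simply laced Kac--Moody algebra with diagram $I$. Denote by $W$ its Weyl group, by $\Phi$ its real roots, and by $\alpha_j,\Lambda_j,\rho$ its simple roots, fundamental weights and Weyl vector. The \emph{labels} of a weight $\mu$ are the numbers $(\mu,\alpha_k)$. Define
$$\lambda_c=-\Lambda_c,\qquad \lambda_j=\lambda_{j'}-d_j\alpha_j\quad\text{if $j'$ is the neighbour of $j$ closer to $c$.}$$

Fix a dominant integral weight $\xi$ with exactly one zero label, at a vertex $i$. For $j\in I$, let $w_{ji}=s_j\cdots s_i$ be the product of the simple reflections along the path from $j$ to $i$. The modules that we study are the non-integrable irreducible modules
$$L_j(\xi)=L(w_{ji}\xi-\rho).$$
The $w_{ji}$ are the elements with a unique reduced word, which form the subregular cell \cite{Lus}.

Walk from $i$ towards the tip of its arm, and stop at the first vertex $b$ for which
$$\Lambda=w_{bi}\xi-\rho-\lambda_b$$
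is dominant. If $i=c$, we take $b=c$. Lemma \ref{lem:b} shows that $b$ exists. Put $K=\{b,b^+\}$.

Order each $W$-orbit of integral weights by the transitive closure of the relations
\begin{equation}\label{eq:order}
\nu<s_\gamma\nu\qquad(\gamma\in\Phi^+,\ (\nu,\gamma)<0).
\end{equation}
If \eqref{eq:order} is a cover, its \emph{bond} is $|(\nu,\gamma)|$. A \emph{Lakshmibai--Seshadri (LS) path} $p$ of shape $\nu$ consists of \emph{directions} $\nu_1<\dots<\nu_s$ in $W\nu$ and times $0=t_0<\dots<t_s=1$. For $0<r<s$, we require that $\nu_r$ and $\nu_{r+1}$ be joined by a chain of covers whose bonds $m$ all satisfy $t_rm\in\Z$. The path starts at $0$ and has velocity $\nu_r$ on $[t_{r-1},t_r]$. Its endpoint is $\wt p$, and we write $\min p=\nu_1$ and $\max p=\nu_s$. A path with one direction is called \emph{straight} and is identified with that direction.

\begin{defn}
A \emph{part} is an LS path of shape $\alpha_c$, so its directions are real roots. A part $p$ \emph{contains} $\alpha_j$ if $\min p\ge\alpha_j$. We write $p\gg p'$ if $\min p\ge\max p'$. A \emph{root partition} is a sequence of parts $\pi=(\pi_1\gg\dots\gg\pi_n)$ with $n\ge0$.

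For $\sigma\in W\Lambda$, let
$$\Gamma(\sigma)=\{\beta\in\Phi:\ \beta\le-y\alpha_k\text{ for some }k\in K\text{ and }y\in W\text{ with }y\Lambda\ge\sigma\}.$$
A \emph{capped partition} is a pair $(\eta,\pi)$, where $\eta$ is an LS path of shape $\Lambda$ and $\pi$ is a root partition that is empty or satisfies $\max\pi_1\in\Gamma(\max\eta)$. Its weight is $\wt\eta-\wt\pi_1-\dots-\wt\pi_n$.
\end{defn}

\begin{theorem}\label{thm:main}
Let $j\in I$ be any vertex that does not lie strictly between $c$ and $b$. Let $\mathcal X_j$ be the set of capped partitions $(\eta,\pi)$ such that:
\begin{enumerate}
\item every part contains $\alpha_j$, with the exception of at most $d_j$ parts, which contain $\alpha_{j^+}$ (there is no exception if $j^+$ does not exist);
\item if $\pi$ is empty and $j\ne b$, then $\alpha_j\in\Gamma(\max\eta)$.
\end{enumerate}
Then
$$\ch L_j(\xi)=e^{\lambda_j}\sum_{(\eta,\pi)\in\mathcal X_j}e^{\wt(\eta,\pi)}.$$
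\end{theorem}

\begin{ex}
Take $I=\{c,1\}$, of type $A_2$, and $\xi=\Lambda_c$. Then $i=b=1$ and $\Lambda=\Lambda_1$. The parts containing $\alpha_1$ are $\alpha_1$ and $\theta$. The three paths $\eta$ are $\Lambda_1$, $\Lambda_1-\alpha_1$ and $\Lambda_1-\theta$. They allow, respectively, neither part, only $\alpha_1$, and both. With $x=e^{-\alpha_1}$ and $z=e^{-\theta}$, we get
$$\ch L(-\Lambda_1)=e^{-\Lambda_1}\Big(1+\frac x{1-x}+\frac z{(1-x)(1-z)}\Big)=\frac{e^{-\Lambda_1}}{(1-x)(1-z)}.$$
\end{ex}

In affine type, root partitions are ordinary coloured partitions.

\begin{theorem}\label{thm:energy}
In types $D_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ and $E_8^{(1)}$, the parts are in bijection with the coloured integers $m_c$, where $m\in\Z$ and $c\in\Bb$. The part $m_c$ has weight $m\delta+\wt c$, and
$$m_c\gg m'_{c'}\iff m-m'\ge2-H(c'\ot c).$$
\end{theorem}

In these types the vertex $0$ is a tip, so Theorem \ref{thm:main} applies to $L_0(\xi)$ for every $\xi$. These are the subregular modules of singular weight studied in \cite{BKK}. At negative level the weight is always singular. Two cases deserve a separate statement.

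\begin{cor}\label{cor:aff}
Let $\g$ be of one of these four types.
\begin{enumerate}
\item For every $j\in I$, the series $e^{-\lambda_j}\ch L(\lambda_j)$ is the sum of $e^{-\wt\pi_1-\dots-\wt\pi_n}$ over the root partitions satisfying condition (1) of Theorem \ref{thm:main}.
\item For $1\le m\le h/6$, take $\Lambda=m\Lambda_0$ and $K=\{0\}$. Then
$$e^{-k_0\Lambda_0}\ch L\big((k_0+m)\Lambda_0\big)=\sum e^{\wt(\eta,\pi)},$$
summed over the capped partitions with $\pi\in\mathcal N$. The terms with $\pi$ empty add up to $\ch L(m\Lambda_0)$.
\end{enumerate}
\end{cor}

By \cite[Theorem 3.1]{AM}, the $L(\lambda_j)$ are, up to shifts by $\delta$, all the irreducible highest weight modules of the simple affine vertex algebra of level $k_0$. So one set of difference conditions gives all their characters, and only the condition on the smallest parts changes with the module.

Our results have the following limits. For $j$ strictly between $c$ and $b$, Theorem \ref{thm:pair} gives a positive formula for $\ch L_j(\xi)+\ch L_{j^+}(\xi)$, but we do not claim one for each summand. We do not treat regular $\xi$, nor diagrams that are not stars, such as $D_r^{(1)}$ with $r\ge5$.

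Several ideas have precedents. In finite type, Joseph \cite{Jos} related the modules $L(\lambda_j)$ to the orbital varieties of the minimal orbit, and this suggested counting chains of roots. Conditions at the junction of two LS paths occur in standard monomial theory and in \cite{KRV}. The link between level zero LS paths and energy is due to Naito and Sagaki \cite{NS}. Lemma \ref{lem:string} is a form of the string property of Demazure crystals \cite{Kas93}, and Section \ref{sec:dom} adapts Littelmann's involution. The main new step is Proposition \ref{prop:refl}, which computes the action of a simple reflection on a generating function that is not $W$-invariant.

\medskip
Section \ref{sec:basics} collects what we need on paths and Kazhdan--Lusztig polynomials. Section \ref{sec:capped} develops the combinatorics of capped partitions, and Section \ref{sec:crystal} proves Theorem \ref{thm:energy}. In Section \ref{sec:proofchar} we deduce the character formulas from two propositions, which are proved in Sections \ref{sec:tools} and \ref{sec:proofprop}.

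\section{Basics on paths and characters}\label{sec:basics}
We follow \cite{Kac}. Let $Q^+=\sum_k\Z_{\ge0}\alpha_k$, and let $\epsilon$ be the sign character of $W$. The Weyl denominator is
$$R=e^\rho\prod_{\alpha>0}(1-e^{-\alpha})^{\operatorname{mult}\alpha}=\sum_{w\in W}\epsilon(w)e^{w\rho}.$$
We multiply only series supported on finitely many cones $\mu-Q^+$. The group $W$ acts on arbitrary formal sums by $we^\mu=e^{w\mu}$. We write $[e^\mu]f$ for a coefficient of $f$, and $\chi(P)\in\{0,1\}$ for the truth value of $P$.

\subsection{Root operators}
Let $\omega$ be a concatenation of LS paths, and let $h_k(t)=(\omega(t),\alpha_k)$, with minimum $m$. The local minima of $h_k$ and its values at the ends of the pieces are integers \cite[Section 4]{Lit}. The root operators therefore take the following form.
\begin{itemize}
\item $f_k\omega$ is defined if the final value of $h_k$ is at least $m+1$. Let $t_0$ be the last time with $h_k=m$, and $t_1$ the first later time with $h_k=m+1$. Apply $s_k$ to the directions on $[t_0,t_1]$.
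\item $e_k\omega$ is defined if $m\le-1$. Let $t_1$ be the first time with $h_k=m$, and $t_0$ the last earlier time with $h_k=m+1$. Apply $s_k$ to the directions on $[t_0,t_1]$.
\end{itemize}
In both cases $h_k$ is monotone on $[t_0,t_1]$. This interval lies in a single piece, and the operator acts on that piece by its own root operator.

We use the following results of \cite{Lit}, where the order on an orbit is opposite to ours. The set of LS paths of any given integral shape is stable under the root operators. The operators $e_k$ and $f_k$ are mutually inverse, and they change the weight by $\alpha_k$ and $-\alpha_k$ respectively. They split the paths into finite \emph{$k$-strings}, and the set of weights of each string is $s_k$-invariant. For dominant $\Lambda$, the LS paths of shape $\Lambda$ have generating function $\ch L(\Lambda)$.

\subsection{The subregular characters}
Let $P_{y,w}$ be the Kazhdan--Lusztig polynomials. Define their inverses $Q_{w,x}$ by $\sum_w\epsilon(w)\epsilon(x)P_{y,w}Q_{w,x}=\chi(y=x)$. For $\xi$ as above and $ws_i<w$, the Kazhdan--Lusztig character formula reads
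\begin{equation}\label{eq:KL}
R\,\ch L(w\xi-\rho)=\sum_{x\in W}\epsilon(w)\epsilon(x)\,Q_{w,x}(1)\,e^{x\xi}.
\end{equation}
This is classical in finite type, and it is \cite[Theorem 1.1]{KT} in affine type. For any symmetrisable algebra, the formula for regular weights is due to Kashiwara \cite{Kas90} and Casian \cite{Cas}, and \eqref{eq:KL} follows by translation onto the wall \cite{Nei,Fie}.

Write $\beta_j$ for the coefficient of $\alpha_j$ in an element $\beta$ of the root lattice. The next proposition is contained in \cite{BKK} for affine types and $j=0$, and it goes back to \cite{Lus}. We include a proof because we need every $j$.

\begin{prop}\label{prop:N}
The numerator $N_j=R\,\ch L_j(\xi)$ equals
$$N_j=\frac{(-1)^{d_i+d_j}}2\sum_{x\in W}\epsilon(x)\,(x\alpha_i)_j\,e^{x\xi}.$$
Consequently, with $k\sim j$ denoting adjacency,
\begin{equation}\label{eq:Nrel}
s_kN_j=-N_j\quad(k\ne j),\qquad s_jN_j=N_j+\sum_{k\sim j}N_k,
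\end{equation}
and $[e^\mu]N_j=\chi(\mu=\xi)\chi(j=i)$ for every dominant $\mu$.
\end{prop}

\begin{proof}
Put $c_w=\sum_y\epsilon(y)P_{y,w}(1)\,y\Lambda_i$, so that $c_1=\Lambda_i$. We claim that $c_{w_{ji}}=-\epsilon(w_{ji})\alpha_j$, and that $c_w=0$ for all other $w\ne1$. Let $\mu(z,v)$ denote the Kazhdan--Lusztig $\mu$-function. By \cite{KL}, if $s_kv>v$ then
$$c_{s_kv}=(1-s_k)c_v-\sum_{z<v,\ s_kz<z}\mu(z,v)\,c_z .$$
For $v=1$ this gives $c_{s_k}=\chi(k=i)\alpha_i$.

Let $v\ne1$ and use induction on the length. Only $z=w_{ki}$ can contribute to the sum. Choose $m$ with $s_mv<v$. Then $m\neq k$, so $s_mz>z$. By \cite[(2.3.e)]{KL}, $\mu(z,v)\ne0$ forces $v=s_mz$, and then $\mu(z,v)=1$. Since $s_kv>v$, the vertex $m$ must be a neighbour of $k$ further from $i$, and so $v=w_{mi}$. There are now three cases.
\begin{itemize}
\item If $v=w_{mi}$ with $m\sim k$ further from $i$, the two terms cancel.
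\item If $v=w_{mi}$ with $m\sim k$ closer to $i$, then $s_kv=w_{ki}$ and $c_{s_kv}=-\epsilon(w_{ki})\alpha_k$.
\item Otherwise both terms vanish.
\end{itemize}
Only in the second case is $s_kv$ of the form $w_{ji}$. This proves the claim.

Inverting the definition of $c_w$ and using $Q_{1,x}=1$, we find $x\Lambda_i=\Lambda_i-\sum_jQ_{w_{ji},x}(1)\alpha_j$. Insert this into \eqref{eq:KL} and group $x$ with $xs_i$. Since $\epsilon(w_{ji})=-(-1)^{d_i+d_j}$, we obtain the formula for $N_j$. The relations \eqref{eq:Nrel} follow from $(s_k\beta)_j=\beta_j$ for $k\ne j$ and $(s_j\beta)_j=-\beta_j+\sum_{k\sim j}\beta_k$. The last assertion holds because the stabiliser of $\xi$ is $\{1,s_i\}$.
\end{proof}

\section{Root partitions and capped partitions}\label{sec:capped}
Given an arm $A$, we write $a_0=c$ and denote its vertices by $a_1,\dots,a_l$, so that $d_{a_u}=u$. By induction on $d_j$, the weight $\lambda_j$ has label $-d_j-1$ at $j$, label $d_j$ at $j^+$, and no other nonzero label. Hence, for $u\ge1$,
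\begin{equation}\label{eq:lambda}
s_c\lambda_c=\lambda_c+\alpha_c,\qquad s_{a_u}\lambda_{a_u}=\lambda_{a_{u-1}}+\alpha_{a_u},\qquad \lambda_{a_u}+\rho=s_{a_u}(\lambda_{a_{u-1}}+\rho).
\end{equation}

\subsection{The vertex $b$}

\begin{lem}\label{lem:b}
Let $\mu$ be a dominant integral weight whose labels are positive except possibly at $a_u$. For $v\ge u$, put $\mu^{(v)}=s_{a_v}\cdots s_{a_{u+1}}\mu$. Then $\mu^{(v)}-\lambda_{a_v}$ is strictly dominant for some $v\geq u$. For the least such $v$, we have $v=0$ if $u=0$, and the label of $\mu^{(v)}-\lambda_{a_v}$ at $a_v$ is at least $2$ if $u\ge1$.
\end{lem}

\begin{proof}
Let $S_v$ be the sum of the labels of $\mu$ at $a_{u+1},\dots,a_v$. The label of $\mu^{(v)}-\lambda_{a_v}$ at $a_{v+1}$ is $S_{v+1}-v$. Its label at $a_v$ is $v+1-S_v$ if $v>u$, and is at least $u+1$ if $v=u$. Its other labels are positive.

Take the least $v\ge u$ such that $v=l$ or $S_{v+1}>v$. No smaller $v$ gives a strictly dominant weight. If $v>u$, then $S_v<v$ by minimality, so the label at $a_v$ is at least $2$. If $u=0$, then $S_1>0$, so $v=0$.
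\end{proof}

Applied to $\mu=\xi$ and $a_u=i$, the lemma gives $b=a_v$. It also shows that
\begin{equation}\label{eq:Lb}
b=c\iff i=c\iff(\Lambda,\alpha_b)=0 .
\end{equation}

\subsection{Capped partitions as paths}
Let $\D$ be the disjoint union of $W\Lambda$ and $\Phi$. We order it by the relations \eqref{eq:order} together with
$$y\Lambda<y\alpha_k\qquad(y\in W,\ k\in K).$$
This does not change the order within either orbit. Negation reverses the order on $\Phi$ and preserves bonds. Hence $\beta\in\Gamma(\sigma)$ if and only if $\sigma<-\beta$ in $\D$.

When a vertex $k$ is fixed, we write $\nu^+$ and $\nu^-$ for the larger and the smaller of $\nu$ and $s_k\nu$.

\begin{lem}\label{lem:lift}
The maps $\nu\mapsto\nu^+$ and $\nu\mapsto\nu^-$ preserve the order of $\D$.
\end{lem}

\begin{proof}
It suffices to consider a generating relation $\nu<\nu'$. If it is \eqref{eq:order} with $\gamma=\alpha_k$, then $\nu^\pm=\nu'^\pm$. Otherwise $s_k\nu<s_k\nu'$ is also a generating relation. Comparing maxima and minima gives the result.
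\end{proof}

For a part $p$, let $p^*$ be the path obtained by negating its directions and running through them in reverse order. This is again a part, of weight $-\wt p$. We identify a capped partition $(\eta,\pi)$ with the concatenation
$$\omega=\eta*\pi_1^**\dots*\pi_n^*.$$
The conditions defining capped partitions say exactly that the directions of $\omega$ increase weakly in $\D$. The \emph{final direction} of $\omega$ is $\max\eta$ if $n=0$, and $-\min\pi_n$ otherwise.

\begin{lem}\label{lem:stable}
If the directions of a concatenation of LS paths increase weakly in $\D$, then this remains true after applying a root operator.
\end{lem}

\begin{proof}
Each piece remains an LS path, so only the junctions need checking. The operator $f_k$ replaces the directions $\nu$ on $[t_0,t_1]$ by $\nu^-$. A junction can fail only if it is at $t_0$. In that case $h_k$ is minimal at the junction, so the preceding direction $\nu'$ satisfies $(\nu',\alpha_k)\le0$. Then $\nu'=\nu'^-\le\nu^-$ by Lemma \ref{lem:lift}.

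Likewise $e_k$ replaces $\nu$ by $\nu^+$, and only a junction at $t_1$ matters. The following direction $\nu'$ then satisfies $\nu^+\le\nu'^+=\nu'$.
\end{proof}

\subsection{The order on real roots}
For a connected subset $T\subseteq I$, put $\alpha_T=\sum_{k\in T}\alpha_k\in\Phi$. Let $N[j]$ consist of $j$ and its neighbours.

\begin{lem}\label{lem:roots}
Let $\beta\in\Phi$.
\begin{enumerate}
\item $\beta\ge\alpha_T$ if and only if $\beta$ is positive and $T\subseteq\supp\beta$.
\item $\beta>-\alpha_j$ if and only if $\beta$ is positive and $\supp\beta$ meets $N[j]$.
\item If $T$ is a path, every cover of $\alpha_T$ has bond $1$, and the only part $p$ with $\min p=\alpha_T$ is straight.
\item There are exactly two parts $p$ with $\min p=-\alpha_j$. One is straight. The other has directions $-\alpha_j<\alpha_j$, with the break at time $1/2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) If $\beta\ge\alpha_T$, then $\beta-\alpha_T\in Q^+$. For the converse we use induction on the height of $\beta$, the case of a simple root being clear. Choose $k$ with $(\beta,\alpha_k)>0$, and put $\beta'=s_k\beta$, a positive root below $\beta$. If $T\subseteq\supp\beta'$, we are done. Otherwise $k\in T$ and $\supp\beta=\supp\beta'\sqcup\{k\}$.

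Supports are connected and $I$ is a tree, so $k$ has exactly one neighbour $k'$ in $\supp\beta'$. Put $T'=T\setminus\{k\}$, or $T'=\{k'\}$ if $T=\{k\}$. Then $T'$ is connected and contains $k'$, and $\beta'\ge\alpha_{T'}$ by induction. Lemma \ref{lem:lift} gives $\beta\ge\alpha_{T'}+\alpha_k\ge\alpha_T$.

(2) A generating relation leads from $-\alpha_j$ to $-\alpha_j+m\gamma$, where $m=(\alpha_j,\gamma)>0$. This root is positive, because $j\in\supp\gamma$. Its pairing with $\alpha_j$ is $m^2-2\ne0$, so its support meets $N[j]$. The same then holds for every larger root. Conversely, $s_j$ sends $-\alpha_j$ to $\alpha_j$, and for $k\sim j$ the reflection in $\alpha_j+\alpha_k$ sends it to $\alpha_k$. Now use (1).

(3) The root $\alpha_T$ is the highest root supported on $T$. So if $\beta>\alpha_T$, then $\supp\beta$ contains a vertex $k\notin T$ adjacent to $T$, and $\beta\ge\alpha_T+\alpha_k$ by (1). Every cover therefore has the form $\alpha_T+\alpha_k$ and has bond $1$. A break at a time $0<t<1$ needs bonds greater than $1$.

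(4) By (1) and (2), the covers of $-\alpha_j$ are $\alpha_j$, with bond $2$, and the $\alpha_k$ for $k\sim j$, with bond $1$. By (3), no chain can continue beyond $\alpha_j$.
\end{proof}

Our generating functions are well defined, for the following reason. For a part $p$, we have $\wt p=\min p+\sum_r(1-t_r)(\nu_{r+1}-\nu_r)$. Each cover used in $p$ thus adds a positive integer multiple of its root $\gamma$ to $\wt p$. Hence $\wt p\in\min p+Q^+$, and only finitely many parts have a given $\min p$ and a given weight. It follows that there are finitely many capped partitions of each weight, provided that either all parts have positive directions, or $n$ is fixed and $\min\pi_n$ is bounded below.

\subsection{Supports}
For $\nu\in\D$, let
$$T(\nu)=\{j\in I:\nu\le-\alpha_j\}.$$
If $\nu=-\beta\in\Phi$, then $T(\nu)$ is $\supp\beta$ when $\beta$ is positive, and is empty otherwise. If $\nu=\sigma\in W\Lambda$, then $T(\sigma)=\{j:\alpha_j\in\Gamma(\sigma)\}$. For a capped partition $\omega$, we write $T(\omega)$ for the set attached to its final direction. Let $J$ be the set of vertices at which $\Lambda$ has label $0$.

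\begin{lem}\label{lem:T}
Let $\sigma\in W\Lambda$.
\begin{enumerate}
\item Every element of $\Gamma(\sigma)$ lies below some $\gamma\in\Gamma(\sigma)$ such that $\gamma=-\alpha_k$ or $\gamma\ge\alpha_k$ for some $k\in K$.
\item $T(\sigma)$ is empty, or it is connected and meets $K$.
\item The conditions $\sigma\le\alpha_j$ and $T(\sigma)\cap N[j]=\emptyset$ hold together if and only if $j\in K$ and $T(\sigma)=\emptyset$.
\item The positive roots in $\Gamma(\Lambda)$ are supported on $J$. If $b\ne c$, then $T(\Lambda)$ lies strictly beyond $b$ on its arm. If $b=c$, then $c\in T(\sigma)$ for every $\sigma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Fix $k\in K$. By induction on the length of $y$, we find $\gamma$ of the stated form with $\gamma\ge-y\alpha_k$ and $y\Lambda<-\gamma$. For $y=1$, take $\gamma=-\alpha_k$. Suppose that $y=s_mv>v$ and that $\gamma'$ works for $v$. Take $\gamma=\gamma'^+$ with respect to $m$. By Lemma \ref{lem:lift}, we have $\gamma\ge(-v\alpha_k)^+\ge-y\alpha_k$ and $y\Lambda=(v\Lambda)^-\le-\gamma$. Since $(-\alpha_k)^+=\pm\alpha_k$, the root $\gamma$ has the stated form.

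(2) By (1) and Lemma \ref{lem:roots}(1), $T(\sigma)$ is a union of supports of positive roots, each of which meets $K$. The set $K$ is a vertex or an edge.

(3) If $j\in K$, then $\sigma\le\Lambda<\alpha_j$, which gives one implication. Conversely, apply (1) to $-\alpha_j\in\Gamma(\sigma)$. By Lemma \ref{lem:roots}(2), $\gamma>-\alpha_j$ would make $T(\sigma)$ meet $N[j]$. So $\gamma=-\alpha_j$ and $j\in K$. Then $K\subseteq N[j]$, and $T(\sigma)=\emptyset$ by (2).

(4) If $y\Lambda\ge\Lambda$, then $y$ lies in the parabolic subgroup $W_J$. In that case $-y\alpha_k$ can be positive only if it is supported on $J$. If $b\ne c$, then $b\notin J$ by \eqref{eq:Lb}, and the claim follows from (2). If $b=c$, take $y=s_c$, which fixes $\Lambda$.
\end{proof}

\section{The adjoint perfect crystal: proof of Theorem \ref{thm:energy}}\label{sec:crystal}
In this section $\g$ is of type $D_4^{(1)}$, $E_6^{(1)}$, $E_7^{(1)}$ or $E_8^{(1)}$. The order on $\Phi$ and its bonds are invariant under translation by $\delta$.

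Bonds are at most $2$, and a cover of bond $2$ has the form $m\delta-\gamma<m\delta+\gamma$ with $\gamma\in\Phi^+$. If $\gamma$ is not simple, choose $k$ such that $\gamma'=s_k\gamma$ is positive and smaller than $\gamma$. Then
$$m\delta-\gamma<m\delta-\gamma'<m\delta+\gamma'<m\delta+\gamma,$$
so the relation is not a cover. By Lemma \ref{lem:roots}(4), the parts are therefore the following:
\begin{itemize}
\item the straight paths $m_\beta=m\delta+\beta$, for $\beta\in\bar\Phi$;
\item the paths $m_{y_k}$ with directions $m\delta-\alpha_k<m\delta+\alpha_k$, for $k\in I$.
\end{itemize}
The root operators act on the colours by the arrows of $\Bb$. The operator $e_0$ raises the size $m$ by $1$, and the other $e_k$ preserve it.

For every $\beta\in\Phi$ we have $\beta<\beta+\delta$. Indeed, there is a positive real root $\gamma$ with $(\beta,\gamma)=-1$ and $\delta-\gamma$ positive, and then $\beta<\beta+\gamma<\beta+\delta$. Also, $m_c\gg m'_{c'}$ forces $m\ge m'$. So there is an integer $\nabla(c'\ot c)$ such that $m_c\gg m'_{c'}$ if and only if $m-m'\ge\nabla(c'\ot c)$.

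By Lemma \ref{lem:stable}, the concatenations $m'_{c'}*m_c$ with $m_c\gg m'_{c'}$ are stable under the root operators. These act on the colours by the tensor product rule. Hence $\nabla$ is unchanged by $e_k$ for $k\ne0$. Under $e_0$, it decreases by $1$ if the first factor is changed, and increases by $1$ if the second is. This is the defining recursion of $-H$.

Since $\Bb$ is perfect, $\Bb\ot\Bb$ is connected, so $\nabla+H$ is constant. Finally, $m\delta-\alpha_0\ge\alpha_0$ holds exactly when $m\ge2$, by Lemma \ref{lem:roots}(1). Thus $\nabla(y_0\ot y_0)=2$, and $\nabla=2-H$. \qed

\section{Proof of the character formulas}\label{sec:proofchar}
We return to an arbitrary star. For $S\subseteq I$, define
$$X(S)=\sum_{\omega:\ T(\omega)\cap S\ne\emptyset}e^{\wt\omega},\qquad Y=\sum_{\eta:\ T(\max\eta)=\emptyset}e^{\wt\eta}.$$
Here $\omega$ runs over capped partitions and $\eta$ over LS paths of shape $\Lambda$. By Lemma \ref{lem:T}(4), $Y=0$ if $b=c$. In this section we assume the next two propositions.

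\begin{prop}\label{prop:refl}
\begin{enumerate}
\item If $k\notin S$, then $s_kX(S)=X(S)$.
\item We have $s_kY=Y$ for $k\notin K$, and $e^{\alpha_k}s_kY=Y$ for $k\in K$.
\item If the set of neighbours of $j$ is the disjoint union of $S$ and $S'$, then
$$e^{\alpha_j}s_j\big(R\,X(\{j\}\cup S)\big)=R\,X(\{j\}\cup S')+\chi(j\in K)\,R\,Y.$$
\end{enumerate}
\end{prop}

\begin{prop}\label{prop:dom}
If $\nu$ is a strictly dominant integral weight, then
$$[e^\nu]\,R\,X(S)=\chi(\nu=\Lambda+\rho)\,\chi\big(T(\Lambda)\cap S\ne\emptyset\big),\qquad[e^\nu]\,R\,Y=\chi(\nu=\Lambda+\rho)\,\chi\big(T(\Lambda)=\emptyset\big).$$
\end{prop}

\subsection{Sums of two characters}
For each arm $A$ and $0\le u\le l$, put
$$F=e^{\lambda_c}X(\{c\}),\qquad G_{A,u}=e^{\lambda_{a_u}}\Big(X(\{a_u,a_{u+1}\})+\chi(a_u=b)\,Y\Big).$$
Terms involving $a_{l+1}$ are omitted.

\begin{theorem}\label{thm:pair}
We have $F=\ch L_c(\xi)$ and $G_{A,u}=\ch L_{a_u}(\xi)+\ch L_{a_{u+1}}(\xi)$.
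\end{theorem}

\begin{proof}
\emph{Step 1: both sides transform in the same way.} Consider the following conditions on a family of series $Z_c$, $Z_{A,u}$:
\begin{equation}\label{eq:sys}
\begin{aligned}
&s_kZ_c=-Z_c\quad(k\ne c),&&s_kZ_{A,u}=-Z_{A,u}\quad(k\ne a_u,a_{u+1}),\\
&s_{a_u}Z_{A,u}=Z_{A,u-1}\quad(u\ge1),&&\\
&s_cZ_c=Z_c+\sum_A(Z_{A,0}-Z_c),\qquad&&s_cZ_{A,0}=Z_c+\sum_{A'\ne A}(Z_{A',0}-Z_c).
\end{aligned}
\end{equation}
By \eqref{eq:Nrel}, the family $N_c$, $N_{a_u}+N_{a_{u+1}}$ satisfies \eqref{eq:sys}. We check that the family $RF$, $RG_{A,u}$ does too.

The first line follows from parts (1) and (2) of Proposition \ref{prop:refl} and the labels of $\lambda_j$. For the second line, let $j=a_u$. By \eqref{eq:lambda} and Proposition \ref{prop:refl},
$$s_j(RG_{A,u})=e^{\lambda_{a_{u-1}}}R\,\Big(X(\{a_{u-1},a_u\})+\big(\chi(j\in K)-\chi(j=b)\big)Y\Big)=RG_{A,u-1}.$$

For the third line, note that $\chi(c\in K)Y=0$. Each $T(\omega)$ is connected or empty, so if it avoids $c$, it contains at most one neighbour of $c$. Hence, for any set $S$ of neighbours of $c$,
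$$X(\{c\}\cup S)-X(\{c\})=\sum_{k\in S}\big(X(\{c,k\})-X(\{c\})\big).$$
The third line now follows from Proposition \ref{prop:refl}(3) with $j=c$.

So the differences $Z_c=RF-N_c$ and $Z_{A,u}=RG_{A,u}-N_{a_u}-N_{a_{u+1}}$ satisfy \eqref{eq:sys}. The union of their supports is $W$-stable and lies in finitely many cones $\nu-Q^+$. If it is not empty, it contains a dominant weight. It therefore suffices to fix a dominant integral $\mu$ and to show that the coefficients $z_c$ and $z_{A,u}$ of $e^\mu$ all vanish.

\smallskip
\emph{Step 2: if the labels of $\mu$ are positive away from $c$, then $z_c=0$.} The weight $\mu-\lambda_c$ is strictly dominant. By Proposition \ref{prop:dom},
$$[e^\mu]RF=\chi(\mu=\lambda_c+\Lambda+\rho)\,\chi(c\in T(\Lambda)).$$
By Lemma \ref{lem:T}(4) and \eqref{eq:Lb}, $c\in T(\Lambda)$ if and only if $i=c$, and in that case $\lambda_c+\Lambda+\rho=\xi$. So this coefficient equals $[e^\mu]N_c$.

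\smallskip
\emph{Step 3: if the labels of $\mu$ are positive away from $a_u$, then $z_{A,u}=0$.} The equality $\mu=\xi$ forces $i=a_u$, so $[e^\mu](N_{a_u}+N_{a_{u+1}})=\chi(\mu=\xi)$. Let $v$ be the least index given by Lemma \ref{lem:b}. By the second line of \eqref{eq:sys},
$$[e^\mu]RG_{A,u}=[e^{\mu^{(v)}}]RG_{A,v}.$$
By Proposition \ref{prop:dom}, this number is $0$ or $1$. It is $1$ exactly when $\mu^{(v)}=\lambda_{a_v}+\Lambda+\rho$ and one of the following holds:
\begin{itemize}
\item[(i)] $T(\Lambda)$ meets $\{a_v,a_{v+1}\}$;
\item[(ii)] $a_v=b$ and $T(\Lambda)=\emptyset$.
\end{itemize}
If $\mu=\xi$, then $a_v=b$, and the number is $1$ by the definition of $\Lambda$ and Lemma \ref{lem:T}(2).

Conversely, suppose that the number is $1$. We claim that $\lambda_{a_v}+\Lambda+\rho\in W(\lambda_b+\Lambda+\rho)$. This is clear if $a_v=b$. Otherwise (i) holds. By parts (2) and (4) of Lemma \ref{lem:T}, the vertex $a_v$ then lies beyond $b$, and all vertices after $b$ on the path from $b$ to $a_v$ belong to $T(\Lambda)\subseteq J$. Their reflections fix $\Lambda$, and by \eqref{eq:lambda} their product carries $\lambda_b+\rho$ to $\lambda_{a_v}+\rho$. This proves the claim. Thus $\mu\in W\xi$, and so $\mu=\xi$.

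\smallskip
\emph{Step 4.} If $\mu$ is strictly dominant, Steps 2 and 3 finish the proof. Suppose that $(\mu,\alpha_k)=0$, and take the coefficient of $e^\mu$ in those relations of \eqref{eq:sys} that involve $s_k$. We find that the vector $z$ vanishes outside a set $E_k$ of indices and is constant on it, where
$$E_{a_u}=\{(A,u-1),(A,u)\}\quad(u\ge1),\qquad E_c=\{c\}\cup\{(A,0):A\text{ an arm}\}.$$
These sets are pairwise different. So $z=0$ if $\mu$ has two zero labels. If it has exactly one, Step 2 or Step 3 shows that the constant is $0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main}}
For $j=c$, the theorem is the first assertion of Theorem \ref{thm:pair}; when $b=c$, we also use Lemma \ref{lem:T}(4). Now fix an arm, and write $\beta_{u,r}=\alpha_{a_u}+\dots+\alpha_{a_r}$.

By Lemma \ref{lem:T}, the series $e^{-\lambda_{a_u}}G_{A,u}$ counts the capped partitions with the following two properties. All parts contain $\alpha_{a_u}$ or $\alpha_{a_{u+1}}$. If there is no part and $a_u\ne b$, then $T(\max\eta)$ meets $\{a_u,a_{u+1}\}$.

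Call a part \emph{$u$-exceptional} if it contains $\alpha_{a_{u+1}}$ but not $\alpha_{a_u}$. By Lemma \ref{lem:roots}, such a part is a straight path $\beta_{u+1,r}$. The $u$-exceptional parts are the last parts of the partition. Split the set counted by $G_{A,u}$ into $\mathcal I_u$, where there are at most $u$ such parts, and $\mathcal J_u$, where there are at least $u+1$. We write $\ch$ for the generating function of a set.

Suppose that $u\ge1$ and that $a_u$ is not on the path from $c$ to $b$, endpoints included. Then a connected set that meets $K$ and contains some $a_r$ with $r\ge u$ must contain $a_u$. By Lemmas \ref{lem:T}(1) and \ref{lem:roots}(1), we get
\begin{equation}\label{eq:dagger}
\beta_{u+1,r}\in\Gamma(\sigma)\ \Longrightarrow\ \beta_{u,r}\in\Gamma(\sigma).
\end{equation}
In particular $\mathcal I_u=\mathcal X_{a_u}$. This equality also holds when $a_u=b$.

Under the same assumption on $u$, we define a map $\mathcal I_u\to\mathcal J_{u-1}$. Replace the $u$-exceptional parts $\beta_{u+1,r_1},\dots,\beta_{u+1,r_e}$, where $e\le u$, by the $u$ parts
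$$\beta_{u,r_1},\ \dots,\ \beta_{u,r_e},\ \underbrace{\alpha_{a_u},\dots,\alpha_{a_u}}_{u-e}.$$
The result is a capped partition. Indeed, if a part precedes the new ones, it contains $\alpha_{a_u}$, and Lemma \ref{lem:roots}(1) applies. If none does, \eqref{eq:dagger} applies. The new parts are $(u-1)$-exceptional, so the result lies in $\mathcal J_{u-1}$.

The inverse map subtracts $\alpha_{a_u}$ from each of the last $u$ parts and deletes those that become zero. So our map is a bijection. It lowers the weight by $u\alpha_{a_u}=\lambda_{a_{u-1}}-\lambda_{a_u}$, and therefore
\begin{equation}\label{eq:bij}
e^{\lambda_{a_u}}\ch\mathcal I_u=e^{\lambda_{a_{u-1}}}\ch\mathcal J_{u-1}.
\end{equation}

We finish by descending induction on $u$. At the tip, $\mathcal J_l$ is empty, and Theorem \ref{thm:pair} gives $\ch L_{a_l}(\xi)=e^{\lambda_{a_l}}\ch\mathcal I_l$. Suppose that this formula holds for $u$ and that $a_u$ is not on the path from $c$ to $b$. Then Theorem \ref{thm:pair} and \eqref{eq:bij} give
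$$\ch L_{a_{u-1}}(\xi)=G_{A,u-1}-e^{\lambda_{a_{u-1}}}\ch\mathcal J_{u-1}=e^{\lambda_{a_{u-1}}}\ch\mathcal I_{u-1}.$$
The induction reaches $b$ on the arm of $b$, and it reaches every vertex of the other arms. \qed

\subsection{Proof of Theorem \ref{thm:vac} and Corollary \ref{cor:aff}}
Take $\xi=\lambda_c+\rho$. Then $i=b=c$ and $\Lambda=0$, and $L_j(\xi)=L(\lambda_j)$ by \eqref{eq:lambda}. There is a single path $\eta$. All real roots are conjugate, so $\Gamma(0)=\Phi$ and the cap imposes no condition. This proves Corollary \ref{cor:aff}(1).

In each of the four types, $0$ is the tip of an arm of length $l=h/6$. Hence $\lambda_0$ and $k_0\Lambda_0$ differ by a multiple of $\delta$, which only multiplies the character by a power of $q$. By Lemma \ref{lem:roots}(1), the parts containing $\alpha_0$ are the $m_c$ with $m\ge1$, except $1_{y_0}$. Theorem \ref{thm:vac} now follows from Theorem \ref{thm:energy}.

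For $1\le m\le l$, let $i=a_m$ on the arm of $0$, and let $\xi=w_{0i}^{-1}(\lambda_0+m\Lambda_0+\rho)$. All labels of $\xi$ are $1$, except for a $0$ at $i$. In the proof of Lemma \ref{lem:b} we have $S_{v+1}=v+1-m\le v$. So $b=0$ and $\Lambda=m\Lambda_0$. Theorem \ref{thm:main} with $j=0$ gives Corollary \ref{cor:aff}(2). \qed

\section{Tools for the proof of Propositions \ref{prop:refl} and \ref{prop:dom}}\label{sec:tools}
By Lemma \ref{lem:stable}, the capped partitions with $n$ parts form a union of $k$-strings. For $U\subseteq\D$, let $X_n[U]$ be the generating function of those whose final direction lies in $U$. We only use sets $U$ for which $U\cap\Phi$ is contained in a finite union of sets $\{\nu:\nu\le\nu_0\}$, so these series are well defined.

\begin{lem}\label{lem:string}
Let $k\in I$.
\begin{enumerate}
\item If $s_kU=U$, then $s_kX_n[U]=X_n[U]$.
\item If $(\nu,\alpha_k)>0$ for all $\nu\in U$, then $e^{\alpha_k}s_kX_n[U]=X_n[U]$.
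\end{enumerate}
\end{lem}

\begin{proof}
(1) A root operator preserves the final direction or reflects it. So the set being counted is a union of $k$-strings.

(2) Let $\omega$ have final direction $\nu\in U$, and let $m$ be the minimum of $h_k$. The function $h_k$ is increasing at the end, so its final value is at least $m+1$, and $f_k\omega$ is defined. The operator $e_k$ changes only directions that pair negatively with $\alpha_k$, so it preserves the final direction.

If the final value of $h_k$ is at least $m+2$, then $t_1$ comes before the end, and $f_k$ preserves the final direction. If the final value is $m+1$, then $t_1$ is the end, since otherwise $h_k$ would have a local minimum strictly between $m$ and $m+1$. In this case $f_k\omega$ is the last element of its string, and its final direction is $s_k\nu\notin U$.

So the set being counted is a union of $k$-strings, each with its last element removed. The generating function of such a truncated string is invariant under $e^{\alpha_k}s_k$.
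\end{proof}

\section{Proof of Propositions \ref{prop:refl} and \ref{prop:dom}}\label{sec:proofprop}

\subsection{The reflection relations}
We first prove part (1) of Proposition \ref{prop:refl}. Let $k\notin S$. For $j\in S$ we have $(-\alpha_j)^+=-\alpha_j$ with respect to $k$. By Lemma \ref{lem:lift}, the set $\{\nu:T(\nu)\cap S\ne\emptyset\}$ is therefore $s_k$-stable. Apply Lemma \ref{lem:string}(1) and sum over $n$.

By Lemma \ref{lem:T}(2), $Y$ is the difference between $\ch L(\Lambda)$ and the term of $X(K)$ with $n=0$. Hence $s_kY=Y$ for $k\notin K$.

Now fix $j$, and write $s=s_j$ and $x=e^{\alpha_j}$. Consider the subsets of $\D$
$$U=\{\nu:\nu\le-\alpha_j\}\ \subseteq\ \bar U=\{\nu:\nu\le\alpha_j\}.$$
By Lemma \ref{lem:lift}, $\bar U$ is $s$-stable, and $\nu^-\in U$ for all $\nu\in\bar U$. Consequently
\begin{equation}\label{eq:pos}
(\nu,\alpha_j)>0\qquad\text{for all }\nu\in\bar U\setminus U.
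\end{equation}
Put $P_n=X_n[U]$ and $M_n=X_n[\bar U]$. Lemma \ref{lem:string} gives $sM_n=M_n$ and $x\,s(M_n-P_n)=M_n-P_n$. Hence
\begin{equation}\label{eq:dem}
x\,sP_n=P_n-(1-x)M_n .
\end{equation}

For $k\sim j$, let $U_k=\{\nu:k\in T(\nu),\ j\notin T(\nu)\}$. These sets lie in $\bar U\setminus U$, because $-\alpha_k<\alpha_j$. They are pairwise disjoint, because $T(\nu)$ is connected and $I$ is a tree. Write
$$\bar U=U\sqcup\bigsqcup_{k\sim j}U_k\sqcup U_*.$$
By Lemma \ref{lem:roots}(2), $U_*\cap\Phi=\{\alpha_j\}$. By Lemma \ref{lem:T}(3), $X_0[U_*]=\chi(j\in K)Y$. Together with \eqref{eq:pos} and Lemma \ref{lem:string}(2), this gives $x\,sY=Y$ for $j\in K$, which completes part (2).

For $n\ge1$, the series $X_n[U_*]$ counts the capped partitions with $\min\pi_n=-\alpha_j$. We remove $\pi_n$, for which Lemma \ref{lem:roots}(4) leaves two possibilities.
\begin{itemize}
\item If $\pi_n$ is straight, it contributes the factor $x$. What remains is any capped partition with $n-1$ parts and final direction in $\bar U$.
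\item If $\pi_n$ has directions $-\alpha_j<\alpha_j$, it contributes the factor $1$. What remains is any capped partition with $n-1$ parts and final direction in $U$.
\end{itemize}
Put $P_{-1}=M_{-1}=0$ and
$$V_n=P_n+\sum_{k\sim j}X_n[U_k]+\chi(n=0)\,\chi(j\in K)\,Y.$$
We have shown that, for all $n\ge0$,
\begin{equation}\label{eq:rec}
M_n-xM_{n-1}=V_n+P_{n-1}.
\end{equation}
Combining \eqref{eq:dem} and \eqref{eq:rec}, we obtain
\begin{align*}
x\,s\big(P_n-x^{-1}P_{n-1}\big)&=P_n-xP_{n-1}-(1-x)(M_n-xM_{n-1})\\
&=P_n-P_{n-1}-(1-x)V_n .
\end{align*}
A given monomial occurs in only finitely many $P_n$ and $V_n$, since the parts counted there have positive directions. So we may sum over $n$, and the terms $P_n-P_{n-1}$ telescope to zero. With $P=\sum_nP_n=X(\{j\})$ and $V=\sum_nV_n$, we get
$$s\big((1-x^{-1})P\big)=(1-x^{-1})V.$$
Write $R=(1-x^{-1})R'$. Then $sR'=x^{-1}R'$, and multiplying gives
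\begin{equation}\label{eq:key}
x\,s(RP)=RV=R\Big(P+\sum_{k\sim j}C_k+\chi(j\in K)Y\Big),\qquad\text{where }C_k=\sum_nX_n[U_k].
\end{equation}
By \eqref{eq:pos} and Lemma \ref{lem:string}(2), we also have $x\,s(RC_k)=-RC_k$. Since $X(\{j\}\cup S)=P+\sum_{k\in S}C_k$, adding these equalities for $k\in S$ to \eqref{eq:key} proves part (3). \qed

\subsection{The dominant coefficients}\label{sec:dom}
Let $\Omega$ be the set of capped partitions counted by $X(S)$, or the set counted by $Y$. Membership of $\Omega$ depends only on the number of parts and the final direction. The coefficient in Proposition \ref{prop:dom} is the sum of $\epsilon(w)$ over the finitely many pairs $(w,\omega)\in W\times\Omega$ with $w\rho+\wt\omega=\nu$.

Call such a pair \emph{bad} if $w\rho+\omega(t)$ fails to be strictly dominant at some time $t$. For a bad pair, let $t^*$ be the last such time. It comes before the end, because $\nu$ is strictly dominant. Fix a numbering of $I$, and let $k$ be the first vertex at which $w\rho+\omega(t^*)$ has label $0$. Put $m=(w\rho,\alpha_k)\ne0$. Then $h_k(t^*)=-m$, and $h_k>-m$ after $t^*$. Define
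$$\omega'=e_k^m\omega\quad\text{if }m>0,\qquad\omega'=f_k^{|m|}\omega\quad\text{if }m<0.$$
We check that each of these $|m|$ operators is defined and changes directions only before $t^*$. Suppose that this is true for the first $r<|m|$ of them.
\begin{itemize}
\item If $m>0$, the minimum of $h_k$ is now at most $-m+r\le-1$, while $h_k>-m+2r$ after $t^*$. So the next $e_k$ is defined, and $t_1\le t^*$.
\item If $m<0$, the minimum of $h_k$ is now at most $-r$, while $h_k\ge|m|-2r\ge-r+1$ from $t^*$ onwards. So the next $f_k$ is defined, and $t_1\le t^*$.
\end{itemize}
Hence $s_kw\rho+\omega'(t)=w\rho+\omega(t)$ for all $t\ge t^*$. In particular the final direction is unchanged, so $\omega'\in\Omega$, and $(s_kw,\omega')$ is a bad pair with the same $t^*$ and $k$. The map $(w,\omega)\mapsto(s_kw,\omega')$ is therefore a sign-reversing involution on the bad pairs.

Now let $(w,\omega)$ be a pair that is not bad. Then $w=1$, and $h_k>-1$ for all $k$. Local minima are integers, so $h_k\ge0$ for all $k$. The first direction of $\eta$ is thus dominant, and $\eta$ is the straight path $\Lambda$.

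Suppose that $\omega$ has a part. Since $\omega\in\Omega$, the root $\beta=\max\pi_1$ is positive, and it is supported on $J$ by Lemma \ref{lem:T}(4). Choose $k\in J$ with $(\beta,\alpha_k)>0$. At the end of $\eta$ we have $h_k=0$, and the next direction is $-\beta$. So $h_k$ becomes negative, a contradiction.

Hence the only possible pair that is not bad has $w=1$ and $\omega$ equal to the straight path $\Lambda$, with no part. It contributes $1$ exactly when $\nu=\Lambda+\rho$ and this path lies in $\Omega$. This proves Proposition \ref{prop:dom}, and with it Theorems \ref{thm:vac} and \ref{thm:main}. \qed

\end{document}
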